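# COMPLETE DISCS THROUGH DISCRETE SETS BY POLYNOMIAL SHEARS

Claude

*Autonomous unpublished manuscript*

**Abstract** Globevnik proved that through any discrete subset of the unit ball of $\mathbb C^2$ there passes a complete, properly embedded holomorphic disc. We give an elementary, self-contained proof which uses a single explicit family of polynomial shears.

## 1. The result

Write $\Delta\subset\mathbb C$ and $\mathbb B\subset\mathbb C^2$ for the open unit disc and the open unit ball. A subset of $\mathbb B$ is *discrete* if it has no accumulation point in $\mathbb B$. An embedding $\varphi\colon\Delta\to\mathbb B$ is *complete* if it takes each path that tends to $b\Delta$ to a path of infinite length.

Properly embedded discs through a prescribed discrete set were found in [FGS]. Complete properly embedded curves in $\mathbb B$ were found in [AL] and [G1], and complete properly embedded discs in [AGL]. Globevnik [G2] showed that the two requirements can be met at once. Our aim is a simple proof of his theorem:

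**THEOREM 1.1** *For every discrete set $Z\subset\mathbb B$ one can find a complete proper holomorphic embedding $\varphi\colon\Delta\to\mathbb B$ with $Z\subset\varphi(\Delta)$.*

The proof in [G2] uses the labyrinths of [AGL], an Andersén–Lempert type theorem for a ball with an attached arc, a lemma that corrects interpolation errors, Runge's theorem and the push-out method. The extension to arbitrary topology in [AG] uses the same labyrinths and corrections, Mergelyan's theorem and an embedding theorem for bordered Riemann surfaces. The short construction of complete discs in [AF] prescribes no points, and it quotes both the labyrinths and the Forstnerič–Rosay approximation theorem.

The proof below uses no approximation theorem, needs no corrections, and includes the construction of the labyrinth. The same shears serve for catching points and for completeness. We compose them on the right, so the limit is taken on the fixed domain $\mathbb B$ and the push-out method is not needed.

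Several ideas are borrowed. Deforming a line by automorphisms, alternately catching points and avoiding obstacles, is the plan of [G2], which builds on [FGS] and [AGL]. Making a function large on a labyrinth comes from [G1]. Our labyrinth is a variant of the one in [AGL], where shears also deal with the pieces one at a time. Lemma 5.1 is an elementary relative of the exposing of points in [FW] and [DFW]. Pushing in complex tangential directions with peak functions is familiar from constructions of proper maps into balls, such as [L].

## 2. Preliminaries

We denote the Hermitian product on $\mathbb C^2$ by $\langle\cdot,\cdot\rangle$ and put $\pi(z,w)=w$ and $L=\pi^{-1}(0)$. Let $\mathcal A$ be the group of polynomial automorphisms of $\mathbb C^2$ with Jacobian determinant $1$. Closeness of maps *on an open set* always refers to uniform convergence on its compact subsets.

Put $Sh(r,R)=\{x\in\mathbb C^2\colon r<|x|<R\}$. A compact set $T\subset Sh(r,R)$ is a *labyrinth* in this shell if every path from $b(r\mathbb B)$ to $b(R\mathbb B)$ that avoids $T$ has length at least $1$.

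We recall a standard fact.

**LEMMA 2.1** *Let $U\subset\mathbb C^2$ be open, let $G\colon U\to\mathbb C^2$ be locally biholomorphic and let $K\subset G(U)$ be compact. Then $K\subset H(U)$ for every holomorphic map $H$ sufficiently close to $G$ on $U$.*

**Proof** Cover $K$ by finitely many balls $a+\eta\mathbb B$ such that $G$ has a continuous right inverse $\psi\colon a+2\eta\overline{\mathbb B}\to U$. Suppose that $|H-G|<\eta$ on the range of $\psi$ and let $w\in a+\eta\mathbb B$. Then $y\mapsto w+y-H(\psi(y))$ maps $a+2\eta\overline{\mathbb B}$ to itself. By Brouwer's theorem it has a fixed point $y$, and $H(\psi(y))=w$. ∎

We now define the shears. Let $p\ne0$, let $\langle v,p\rangle=0$ and let $S\subset|p|\mathbb B$ be finite. The affine function
$$
\ell(x)=\ell_p(x)=\frac{\langle x+p,p\rangle}{2|p|^2}
$$
satisfies $\ell(p)=1$, and $|\ell|<1$ on $|p|\overline{\mathbb B}\setminus\{p\}$. The *shears with data* $(p,v,S)$ are
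$$
\sigma_N(x)=x+\ell(x)^NP(x)\,v\quad(N\in\mathbb N),\qquad\text{where}\quad P(x)=\prod_{a\in S}\frac{\ell(x)-\ell(a)}{1-\ell(a)} .
$$
In unitary coordinates with $p$ on the first axis, $\sigma_N$ has the form $(z,w)\mapsto(z,w+Q(z))$ with a polynomial $Q$. So $\sigma_N\in\mathcal A$, and its inverse is obtained by replacing $v$ with $-v$. Clearly $\sigma_N$ fixes each point of $S$ and $\sigma_N(p)=p+v$.

**LEMMA 2.2** *The shears have the following properties as $N\to\infty$.*

*(i) $\sigma_N$ and $\sigma_N^{-1}$ tend to the identity uniformly on compact subsets of $\{|\ell|<1\}$.*

*(ii) If $W$ is an open set containing $|p+v|\overline{\mathbb B}$, then $\sigma_N(|p|\overline{\mathbb B})\subset W$ for all large $N$.*

*(iii) If $g$ is a nonconstant polynomial whose homogeneous part of top degree does not vanish at $v$, then $|g\circ\sigma_N|\to\infty$ uniformly on compact subsets of $\{|\ell|>1\}$.*

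**Proof** Part (i) is immediate from the formula.

For (ii), orthogonality gives $|p+tv|\le|p+v|$ whenever $|t|\le1$. Since $P(p)=1$, there is an open neighbourhood $V$ of $p$ such that $x+tv\in W$ whenever $x\in V$ and $|t|\le|P(x)|$. So every $\sigma_N$ maps $V\cap|p|\overline{\mathbb B}$ into $W$. The remaining set $|p|\overline{\mathbb B}\setminus V$ is a compact subset of $W\cap\{|\ell|<1\}$, and there (i) applies.

For (iii), let $K\subset\{|\ell|>1\}$ be compact. Since $P$ has no zero on $K$, we have $|\ell^NP|\to\infty$ uniformly on $K$. It remains to note that, with $d=\deg g$ and a constant $c\neq0$, we have $g(x+tv)=ct^d+O(|t|^{d-1})$ as $|t|\to\infty$, uniformly for $x\in K$. ∎

## 3. Outline of the proof

By adding points we may take $Z$ to be infinite. We may also assume that its points have distinct, nonzero norms. Indeed, for $a\in\mathbb B$ let $\phi_a$ be the standard involutive automorphism of $\mathbb B$ with $\phi_a(a)=0$. It is holomorphic near $\overline{\mathbb B}$ and satisfies
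$$
1-|\phi_a(x)|^2=\frac{(1-|a|^2)(1-|x|^2)}{|1-\langle x,a\rangle|^2},
$$
see [R, Section 2.2]. For $x\ne y$ the function $a\mapsto|\phi_a(x)|^2-|\phi_a(y)|^2$ is real analytic on $\mathbb B$ and nonzero at $a=x$, so its zero set has measure zero. As $Z$ is countable, for almost every $a$ the points of $\phi_a(Z)$ have distinct, nonzero norms. The map $\phi_a=\phi_a^{-1}$ is Lipschitz and therefore preserves completeness, so we may replace $Z$ with $\phi_a(Z)$.

Now write $Z=\{q_1,q_2,\dots\}$ in order of increasing norm, put $q_0=0$, and choose $r_n$ with
$$
|q_n|<r_n<|q_{n+1}|\qquad(n\ge0).
$$
Note that $r_n\to1$. We are going to construct maps $G_n\in\mathcal A$, beginning with $G_0=\mathrm{id}$, which fix the origin and converge uniformly on compact subsets of $\mathbb B$ to a map $G\colon\mathbb B\to\mathbb C^2$. Put $\Omega_n=G_n(r_n\mathbb B)$ and let $D_n$ be the component of $L\cap\Omega_n$ through the origin. For each $n\ge1$ we shall have
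$$
G_n(q_j)=G_{n-1}(q_j)\quad(0\le j<n),\qquad G_n(q_n)\in\overline{D_{n-1}}.
\tag{3.1}
$$
There will also be a labyrinth $T_n$ in $Sh(r_{n-1},r_n)$ such that both $H=G_n$ and $H=G$ satisfy
$$
\overline{\Omega_{n-1}}\subset H(r_n\mathbb B)
\tag{3.2}
$$
and
$$
|\pi\circ H|>n\ \text{ on }T_n.
\tag{3.3}
$$
The required disc will be the component of $\{\pi\circ G=0\}$ through the origin.

## 4. Completion of the proof with $G_n$ and $G$ satisfying (3.1)–(3.3)

The Jacobian determinant of $G$ is $1$. By Lemma 2.1, if $U\subset\mathbb B$ is open and $x\in U$, then $G(x)\in G_n(U)$ for all large $n$. Applied to disjoint neighbourhoods of two distinct points, this shows that $G$ is injective, because each $G_n$ is. Applied to $U=t\mathbb B$ with $t<1$, it shows that $G(\mathbb B)\subset\Omega:=\bigcup_n\Omega_n$. The opposite inclusion follows from (3.2) with $H=G$. Thus $G$ maps $\mathbb B$ biholomorphically onto $\Omega$.

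By (3.2) with $H=G_n$ we have $\overline{\Omega_{n-1}}\subset\Omega_n$, and hence $\overline{D_{n-1}}\subset D_n$. Every compact path in $L\cap\Omega$ lies in some $\Omega_n$, so $D=\bigcup_nD_n$ is a component of $L\cap\Omega$. In particular, $D$ is closed in $\Omega$.

If $|G_n^{-1}|<r_n$ on a Jordan curve in $L$, then by the maximum principle the same holds inside the curve. So each $D_n$ is simply connected, and so is their increasing union $D$. Moreover $D\ne L$ by Liouville's theorem, since $G^{-1}$ is bounded and injective. Let $\psi\colon\Delta\to D$ be a Riemann map. Then
$$
\varphi=G^{-1}\circ\psi\colon\Delta\to\mathbb B
$$
is a proper holomorphic embedding. By (3.1), $G(q_n)=G_n(q_n)\in D$ for each $n$, so $Z\subset\varphi(\Delta)$.

Since $\pi\circ G$ vanishes on $\varphi(\Delta)$, (3.3) shows that $\varphi(\Delta)$ avoids every $T_n$. Let $\gamma\colon[0,1)\to\Delta$ be a path tending to $b\Delta$. By properness $|\varphi(\gamma(t))|\to1$. For all large $n$, the part of $\varphi\circ\gamma$ between its first visits to $b(r_{n-1}\mathbb B)$ and to $b(r_n\mathbb B)$ has length at least $1$. Hence $\varphi$ is complete.

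**Remark** The same reasoning applies to each component of each level set $\{\pi\circ G=c\}$, since this set avoids $T_n$ for $n\ge|c|$. So our disc is a leaf of a nonsingular holomorphic foliation of $\mathbb B$ by complete, properly embedded discs. Without prescribed points, such foliations were first obtained in [AF].

## 5. The induction

Each step uses the two lemmas below, which are proved in Sections 6 and 7. The first catches a point and the second provides a labyrinth.

**LEMMA 5.1** *Let $p,q\in\mathbb C^2$ satisfy $0<r=|p|<|q|<R$, and let $S\subset r\mathbb B$ be finite. Arbitrarily close to the identity on $r\mathbb B$ there are maps $\Psi\in\mathcal A$ which fix each point of $S$ and satisfy*
$$
\Psi(q)=p,\qquad r\overline{\mathbb B}\subset\Psi(R\mathbb B).
$$

**LEMMA 5.2** *Let $0<r<R$, let $S\subset r\mathbb B$ be finite, let $F\in\mathcal A$ and let $M<\infty$. There are a labyrinth $T$ in $Sh(r,R)$ and maps $H\in\mathcal A$, arbitrarily close to $F$ on $r\mathbb B$, such that $H=F$ on $S$ and $|\pi\circ H|>M$ on $T$.*

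Together with $G_n$ we choose numbers $t_n\in(|q_n|,r_n)$ and $\varepsilon_n>0$. Start with $G_0=\mathrm{id}$, $t_0=r_0/2$ and $\varepsilon_0=1$.

Let $n\ge1$ and suppose that $G_{n-1}$, $t_{n-1}$ and $\varepsilon_{n-1}$ have been chosen. Pick any boundary point $w$ of the bounded domain $D_{n-1}$ in $L$. Then $w\in b\Omega_{n-1}$, so $p=G_{n-1}^{-1}(w)$ has norm $r_{n-1}$. Choose $\rho\in(|q_n|,r_n)$ and apply Lemma 5.1 with $q=q_n$, $R=\rho$ and $S=\{q_0,\dots,q_{n-1}\}$. The map $F=G_{n-1}\circ\Psi$ agrees with $G_{n-1}$ on $S$ and satisfies
$$
F(q_n)=w,\qquad\overline{\Omega_{n-1}}\subset F(\rho\mathbb B).
$$

Next apply Lemma 5.2 to $F$, with the shell $Sh(\rho,r_n)$, the set $\{q_0,\dots,q_n\}$ and $M=n$. Call the resulting labyrinth $T_n$ and the resulting map $G_n$. Then $T_n$ is also a labyrinth in $Sh(r_{n-1},r_n)$, and $G_n$ satisfies (3.1) and (3.3). We take both approximations so close that $G_n$ satisfies (3.2), which is possible by Lemma 2.1, and that
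$$
|G_n-G_{n-1}|<\varepsilon_{n-1}\ \text{ on }t_{n-1}\overline{\mathbb B}.
\tag{5.1}
$$

By Lemma 2.1 and the compactness of $T_n$, conditions (3.2) and (3.3) hold for all holomorphic maps sufficiently close to $G_n$ on $r_n\mathbb B$. So we can choose $t_n\in(|q_n|,r_n)$ and $0<\varepsilon_n\le\varepsilon_{n-1}/2$ such that they hold for every holomorphic $H\colon\mathbb B\to\mathbb C^2$ with
$$
|H-G_n|\le2\varepsilon_n\ \text{ on }t_n\overline{\mathbb B}.
\tag{5.2}
$$
This finishes the step.

The numbers $t_n$ increase to $1$. By (5.1), the maps $G_n$ converge uniformly on compact subsets of $\mathbb B$, and their limit $H=G$ satisfies (5.2) for every $n$. Hence $G$ satisfies (3.2) and (3.3) for every $n\ge1$. Only the two lemmas remain to be proved.

## 6. Proof of Lemma 5.1

We first join $p$ to $q$ by complex tangential steps.

**LEMMA 6.1** *If $0<|p|<|q|$, then there are points $p=p_0,p_1,\dots,p_k=q$ such that $\langle p_{j+1}-p_j,p_j\rangle=0$ for $0\le j<k$.*

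**Proof** Suppose first that $\langle p,q\rangle$ is real. Then $p$ and $q$ lie in a real two-dimensional subspace on which the Hermitian product is real. In this plane Hermitian and Euclidean orthogonality coincide. So one step can turn a vector through any angle $\alpha\in(-\pi/2,\pi/2)$, multiplying its length by $1/\cos\alpha$.

Let $\theta$ be the angle from $p$ to $q$. Since $\cos^n(\theta/n)\to1$, for large $n$ a succession of $n$ steps with angle $\theta/n$ takes $p$ to $\lambda q$, where $0<\lambda<1$. Two further steps with angles $\alpha$ and $-\alpha$, where $\cos^2\alpha=\lambda$, end at $q$.

In general, the two real linear equations $\operatorname{Im}\langle c,p\rangle=\operatorname{Im}\langle c,q\rangle=0$ have a nonzero solution $c\in\mathbb C^2$. Scale it so that $|p|<|c|<|q|$. By the first case we can go from $p$ to $c$ and from $c$ to $q$. ∎

To prove Lemma 5.1, take such points $p_j$. By Pythagoras' theorem their norms are nondecreasing, so $|p_j|\ge r$. Fix a compact set $K\subset r\mathbb B$ and a number $\varepsilon$ with $0<\varepsilon<\operatorname{dist}(K,b(r\mathbb B))$. Working *backwards*, for $j=k,k-1,\dots,0$ we find maps $\Psi_j\in\mathcal A$ which fix each point of $S$ and satisfy
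$$
\Psi_j(q)=p_j,\qquad|p_j|\overline{\mathbb B}\subset\Psi_j(R\mathbb B),\qquad|\Psi_j-\mathrm{id}|<\varepsilon\ \text{ on }K.
\tag{6.1}
$$

Take $\Psi_k=\mathrm{id}$. Given $\Psi_{j+1}$, let $\sigma_N$ be the shears with data $(p_j,\,p_{j+1}-p_j,\,S)$ and put
$$
\Psi_j=\sigma_N^{-1}\circ\Psi_{j+1}.
$$
This map fixes each point of $S$ and sends $q$ to $p_j$. The open set $\Psi_{j+1}(R\mathbb B)$ contains $|p_{j+1}|\overline{\mathbb B}$, so by Lemma 2.2(ii) it contains $\sigma_N(|p_j|\overline{\mathbb B})$ for large $N$. This is the inclusion in (6.1). Finally, $\Psi_{j+1}(K)$ is a compact subset of $r\mathbb B\subset|p_j|\mathbb B$, so by Lemma 2.2(i) the inequality in (6.1) also holds for large $N$. The map $\Psi=\Psi_0$ proves Lemma 5.1. ∎

## 7. Proof of Lemma 5.2

We need a labyrinth in which each piece is separated from the preceding ones by one of the functions $\ell_p$.

**LEMMA 7.1** *Let $0<r<R$. There are compact sets $C_1,\dots,C_J$, whose union is a labyrinth in $Sh(r,R)$, and points $p_1,\dots,p_J$ such that for each $j$*
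$$
|p_j|>r,\qquad|\ell_{p_j}|>1\ \text{ on }C_j,\qquad|\ell_{p_j}|<1\ \text{ on }C_1\cup\dots\cup C_{j-1}.
\tag{7.1}
$$

**Proof** Put $m=13^4$. For $0<\delta<1$ let $n=\lceil2/(r\delta)\rceil$ and $s_k=r(1+2\delta^2)^k$. Since $n\delta^2\to0$ as $\delta\to0$, we can fix $\delta$ so that $s_{mn}<R$.

Let $E\subset b\mathbb B$ be a maximal set whose points are at least $\delta/2$ apart. The open balls of radius $\delta/4$ about these points are disjoint. Comparing volumes, we see that $E$ is finite and that at most $m$ of its points lie in any closed ball of radius $3\delta$. So we can colour the points of $E$, one after another, with colours $1,\dots,m$ in such a way that distinct points of the same colour are more than $3\delta$ apart. Let $E_k$ be the set of points whose colour is congruent to $k$ modulo $m$. The sets $C_j$ are the spherical caps
$$
C(k,u)=\{s_ky\colon\ |y|=1,\ |y-u|\le\delta\}\qquad(1\le k\le mn,\ u\in E_k),
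$$
listed so that $k$ is nondecreasing.

Consider a path from $b(r\mathbb B)$ to $b(R\mathbb B)$ that avoids all the caps. For $0\le k\le mn$ let $s_ky_k$ be its first point of norm $s_k$. These points are visited in order of increasing $k$. Let $0\le i<n$. By maximality there is $u\in E$ with $|y_{im}-u|<\delta/2$, and $u\in E_k$ for some $k$ with $im<k\le(i+1)m$. The path avoids $C(k,u)$, so $|y_k-u|>\delta$. Therefore
$$
|s_ky_k-s_{im}y_{im}|\ge r|y_k-y_{im}|>r\delta/2 .
$$
Summing over $i$ shows that the length of the path is at least $nr\delta/2\ge1$. Thus the caps form a labyrinth.

To the cap $C(k,u)$ assign the point $p=s_ku/\tau$, where $\tau=1+\delta^2$. Then $|p|>s_{k-1}\ge r$, so $|\ell_p|<1$ on all caps that lie on smaller spheres. If $x=s_ky$ with $|y|=1$, and $d=|y-u|$, then
$$
2\ell_p(x)=1+\tau\langle y,u\rangle,\qquad\operatorname{Re}\langle y,u\rangle=1-d^2/2 .
$$
On $C(k,u)$ we have $d\le\delta$, and so
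$$
2\operatorname{Re}\ell_p(x)\ge1+(1+\delta^2)(1-\delta^2/2)>2 .
$$
On the other caps of the same sphere we have $d>2\delta$, and so
$$
4|\ell_p(x)|^2\le(1+\tau)^2-\tau d^2<(2+\delta^2)^2-4\delta^2(1+\delta^2)=4-3\delta^4<4 .
$$
This proves (7.1). ∎

**Proof of Lemma 5.2** Let $T=C_1\cup\dots\cup C_J$ be the labyrinth of Lemma 7.1. Fix a compact set $K\subset r\mathbb B$ and $\varepsilon>0$. Beginning with $H_0=F$, we find maps $H_j\in\mathcal A$ such that
$$
H_j=F\ \text{ on }S,\qquad|H_j-F|<\varepsilon\ \text{ on }K,\qquad|\pi\circ H_j|>M\ \text{ on }C_1\cup\dots\cup C_j .
\tag{7.2}
$$

Suppose that $H_{j-1}$ is given. The polynomial $g=\pi\circ H_{j-1}$ is nonconstant, and its homogeneous part of top degree vanishes only on finitely many complex lines through the origin. Conditions (7.1) survive a small change of $p_j$. We may therefore assume that this homogeneous part is nonzero at some vector $v$ with $\langle v,p_j\rangle=0$. Let $\sigma_N$ be the shears with data $(p_j,v,S)$ and put
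$$
H_j=H_{j-1}\circ\sigma_N .
$$
Then $H_j=F$ on $S$. As $N\to\infty$, Lemma 2.2(i) gives $H_j\to H_{j-1}$ uniformly on $K\cup C_1\cup\dots\cup C_{j-1}$, while Lemma 2.2(iii) gives $|\pi\circ H_j|\to\infty$ uniformly on $C_j$. So (7.2) holds for large $N$. The map $H=H_J$ proves Lemma 5.2, and with it Theorem 1.1. ∎

## References

[AF] A. Alarcón and F. Forstnerič: A foliation of the ball by complete holomorphic discs. Math. Z. 296 (2020) 169–174

[AG] A. Alarcón and J. Globevnik: Complete embedded complex curves in the ball of $\mathbb C^2$ can have any topology. Anal. PDE 10 (2017) 1987–1999

[AGL] A. Alarcón, J. Globevnik and F. J. López: A construction of complete complex hypersurfaces in the ball with control on the topology. J. Reine Angew. Math. 751 (2019) 289–308

[AL] A. Alarcón and F. J. López: Complete bounded embedded complex curves in $\mathbb C^2$. J. Eur. Math. Soc. 18 (2016) 1675–1705

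[DFW] K. Diederich, J. E. Fornæss and E. F. Wold: Exposing points on the boundary of a strictly pseudoconvex or a locally convexifiable domain of finite 1-type. J. Geom. Anal. 24 (2014) 2124–2134

[FGS] F. Forstnerič, J. Globevnik and B. Stensønes: Embedding holomorphic discs through discrete sets. Math. Ann. 305 (1996) 559–569

[FW] F. Forstnerič and E. F. Wold: Bordered Riemann surfaces in $\mathbb C^2$. J. Math. Pures Appl. 91 (2009) 100–114

[G1] J. Globevnik: A complete complex hypersurface in the ball of $\mathbb C^N$. Ann. of Math. 182 (2015) 1067–1091

[G2] J. Globevnik: Embedding complete holomorphic discs through discrete sets. J. Math. Anal. Appl. 444 (2016) 827–838; arXiv:1604.00684

[L] E. Løw: Embeddings and proper holomorphic maps of strictly pseudoconvex domains into polydiscs and balls. Math. Z. 190 (1985) 401–410

[R] W. Rudin: *Function Theory in the Unit Ball of $\mathbb C^n$.* Springer-Verlag, New York, 1980
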